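\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}{Question}
\newcommand{\Cgf}{{\sf C}}
\newcommand{\Egf}{{\sf E}}
\newcommand{\Pgf}{{\sf P}}
\newcommand{\Qgf}{{\sf Q}}
\newcommand{\Tgf}{{\sf T}}
\newcommand{\Vgf}{{\sf V}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Nature in the length variable of walks in cones]{The nature in the length variable of walks with small steps in $M$-quadrant cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
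\maketitle

\begin{abstract}
We study walks with weighted small steps in an $M$-quadrant cone, such as the quarter plane or the three-quarter plane. Elvey Price determined when their generating function is algebraic, D-finite or D-algebraic in the variables marking the endpoint, and asked whether its nature in the length variable $t$ is the same. We prove that it is, for every $M$. We then treat the series in $t$ alone. For $M$ odd and an infinite group, the series counting all walks is never D-finite, and it is D-algebraic if and only if a symmetrisation of the starting monomial decouples. We prove a similar result for walks with a fixed endpoint. In particular, for the 51 non-singular unweighted quadrant models with an infinite group, $\Qgf(1,1;t)$ is never D-finite, and it is D-transcendental in exactly 42 cases. The proof expresses these series through the elliptic gamma function and follows them around the critical value of $t$.
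\end{abstract}

\section{Introduction}
Since the work of Bousquet-M\'elou and Mishna \cite{BMM}, a central problem about walks in cones has been to place their generating functions in the hierarchy
\[\text{Algebraic}\subset\text{D-finite}\subset\text{D-algebraic}.\]
A series has one of these properties in a given variable if it satisfies a non-trivial polynomial, linear differential, or polynomial differential equation, respectively, with coefficients polynomial in that variable. It is \emph{D-transcendental} if it is not D-algebraic.

We work in the setting of Elvey Price \cite{EP}. Fix a step-set $S\subset\{-1,0,1\}^2\setminus\{(0,0)\}$ which is \emph{non-singular}, meaning that it lies in no closed half-plane bounded by a line through the origin. Fix weights $w_{i,j}>0$ and put $\Pgf(x,y)=\sum_{(i,j)\in S}w_{i,j}x^iy^j$. Let quadrant $j$ be a copy of $\{(m,n)\in\Z^2:m>0,n\ge0\}$, rotated by $j\pi/2$. For $L,K\geq0$ and $M=L+K+1$, the \emph{$M$-quadrant cone} is the disjoint union of quadrants $-L,\dots,K$, with the half-axis removed from quadrant $-L$. A step must stay in one quadrant or pass to a consecutive one.

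Walks start at a point $(p,q)$ of the cone in quadrant $0$, and we write $f=x^py^q$. The series $\Qgf_j(x,y;t)$ counts walks ending in quadrant $j$ by endpoint and length. For $M=1$ this is the quadrant series $\Qgf$. For $L=K=1$ the sum $\Cgf=\Qgf_{-1}+\Qgf_0+\Qgf_1$ counts walks in the three-quadrant cone. The two series of most combinatorial interest involve only $t$:
\[\Tgf(t)=\sum_{j=-L}^K\Qgf_j(1,1;t)\qquad\text{and}\qquad \Egf(t)=[x^{p'}y^{q'}]\Qgf_j(x,y;t).\]
They count all walks, and walks ending at a given point $(p',q')$ of the cone in quadrant $j$.

The \emph{group of the walk} is generated by the two birational involutions that fix $\Pgf$ and one coordinate. A Laurent polynomial \emph{decouples} if, for all but countably many $t$, it agrees on the \emph{kernel curve} $t\Pgf=1$ with $R_1(x)+R_2(y)$ for some rational functions $R_1,R_2$.

\subsection{Past research on the nature in $t$}
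The nature of $\Qgf_j$ in $x$ and $y$ is determined in \cite[Theorems 8.2--8.9]{EP}. For $M$ even, $\Qgf_j$ is D-finite, and it is algebraic exactly when $L$ is even and $q=0$. For $M$ odd the answer is in Table~\ref{tab}. Question 1 of \cite{EP} asks whether the nature of $\Cgf$ in $t$ is the same.

\begin{table}[h]
\begin{tabular}{|c|c|c|}\hline
&\textbf{Finite group}&\textbf{Infinite group}\\\hline
\textbf{$f$ decouples}&algebraic&D-algebraic, not D-finite\\\hline
\textbf{$f$ does not decouple}&D-finite, not algebraic&D-transcendental\\\hline
\end{tabular}\medskip
\caption{The nature of $\Qgf_j(x,y;t)$ in $x$, for $M$ odd.}\label{tab}
\end{table}

For quadrant walks from $(1,1)$, the nature of the three-variable series in $t$ is known. D-algebraicity was settled in \cite{BBMR,DHRS,DH,HS,Dreyfus}. D-finiteness and algebraicity were settled by Dreyfus, Elvey Price and Raschel \cite{DER}, and Hardouin \cite{Hardouin} gave another proof of non-D-finiteness.

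These negative results do not pass to the specialisations $\Tgf$ and $\Egf$, about which much less is known. Bostan, Raschel and Salvy \cite{BRS} proved that the excursion series is not D-finite for the 51 non-singular unweighted quadrant models with an infinite group. Mustapha \cite{Mustapha} did the same in the three-quadrant cone. Both proofs rest on an irrational critical exponent. The asymptotics of \cite{DW,Duraj} make this argument available for $\Tgf$ when the drift is zero or points towards the vertex of the quadrant. To our knowledge, the non-D-finiteness of $\Tgf$ for all 51 models, predicted in \cite{BK}, has remained open, and neither $\Tgf$ nor $\Egf$ has been proved D-transcendental for any non-singular model.

\subsection{Main results}
Our first result answers Question 1 of \cite{EP}, for every cone.

\begin{Theorem}\label{thm:three}
For all $M\ge1$ and all $j$, the series $\Qgf_j(x,y;t)$ is algebraic (resp.\ D-finite, D-algebraic) in $t$ if and only if it is so in $x$. The same holds for $\Cgf(x,y;t)$.
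\end{Theorem}

If $M$ is even or the group is finite, then $\Tgf$ and $\Egf$ are D-finite (Proposition~\ref{prop:finite}). Our main theorems cover all remaining cases. Let $H$ be the group of those maps among
\[(x,y)\mapsto(x,y),\quad(y,x),\quad(1/y,1/x),\quad(1/x,1/y)\]
which leave $\Pgf$ unchanged, and put $f^*=\sum_{h\in H}f\circ h$.

\begin{Theorem}\label{thm:total}
Assume that $M$ is odd and the group is infinite. Then $\Tgf(t)$ is not D-finite. It is D-algebraic if and only if $f^*$ decouples.
\end{Theorem}

The symmetrisation is necessary: Section~\ref{sec:unweighted} gives a weighted model for which $\Qgf(1,1;t)$ is D-algebraic while $\Qgf(x,y;t)$ is not.

For a fixed endpoint, we attach to each Laurent polynomial $h$ an element $\phi_h^+$ of a commutative ring $\cR$ (Section~\ref{sec:symbols}). It records the principal parts of $h$ on the kernel curve, and vanishes exactly when $h$ decouples.

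\begin{Theorem}\label{thm:end}
Assume that $M$ is odd and the group is infinite, and put $g=x^{-p'}y^{-q'}$. Then $\Egf(t)$ is not D-finite, unless $S=\{\pm1\}^2$ and $p+q+p'+q'$ is odd, in which case it is zero. It is D-algebraic if and only if $\phi_f^+\phi_g^+=0$ in $\cR$.
\end{Theorem}

\begin{Corollary}\label{cor:unweighted}
Take an unweighted model with an infinite group, $M$ odd and $(p,q)=(1,1)$. Then $\Tgf(t)$ is D-algebraic if and only if $xy$ decouples. The series of walks returning to their starting point is D-algebraic if and only if $xy$ or $1/(xy)$ decouples.
\end{Corollary}

Exactly 9 of the 51 models decouple \cite{BBMR,DHRS}. So $\Qgf(1,1;t)$ and $\Cgf(1,1;t)$ are D-transcendental for the other 42.

In Sections~\ref{sec:param} and~\ref{sec:solution} we solve the functional equation of \cite{EP} using the elliptic gamma function. Section~\ref{sec:upper} proves the positive statements. Section~\ref{sec:critical} contains the main idea. Turning repeatedly around the critical point converts the singular part of a one-variable series into a power series in a \emph{free} variable $Z$. The coefficients of this series can have poles wherever the group of the kernel curve is finite, and these points are dense. A differential equation would confine the poles to a discrete set. The theorems are deduced in Section~\ref{sec:nature}.

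Several ingredients have antecedents. Elvey Price, Nessmann and Raschel \cite{ENR} expanded two decoupled models at the critical point using the Jacobi transformation. We use instead the modular relation of Felder and Varchenko \cite{FV}. Our test on poles is a D-algebraic version of the D-finiteness test of \cite{GE,BMR}, and its proof uses a recurrence going back to Hurwitz \cite{Hurwitz}.

\section{Parameterisation of the kernel curve}\label{sec:param}
The function $\Pgf$ has a unique minimum on $\R_{>0}^2$. Rescaling $x$, $y$ and $t$ affects neither the group nor decoupling, so from now on \emph{this minimum is $\Pgf(1,1)=1$}. After rescaling, $\Tgf$ becomes $\sum_j\Qgf_j(a,b;t)$ for some $a,b>0$.

Put $y_{-1}=x$, $y_0=y$, $y_{j+2}=1/y_j$ and $x_j=y_{j-1}$, so that $\Qgf_j\in x_j\R[x_j,y_j][[t]]$. The next lemma restates \cite[Lemmas 2.1, 2.2 and Proposition 7.9]{EP}, with the variable divided by $\pi\tau$ and translated.

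\begin{Lemma}\label{lem:param}
For $0<t<1$, the kernel curve is parameterised by elliptic functions $X(z),Y(z)$ of order two, with periods $1$ and $\sigma\in i\R_{>0}$. Define $X_j,Y_j$ from them as above. There are real numbers $c_j$ with
\[c_{-L-1}=0,\qquad c_{j+2}=c_j+\tfrac12,\qquad c_0-c_{-1}=\theta/2,\qquad 0<\theta<1,\]
such that $Y_j(2c_j-z)=Y_j(z)$. The plane is partitioned, from left to right, into $\sigma$-periodic strips $\Omega_j$ with $\Omega_{j+4}=\Omega_j+1$. The set $\Omega_j\cup\Omega_{j+1}$ contains the line $\Re z=c_j$ and is invariant under $z\mapsto2c_j-z$. Its interior is a component of $\{|Y_j|<1\}$.
\end{Lemma}

Put $\beta=2c_K$. Then $\beta=M/2$ for $M$ even, and $\beta\in\Z\pm\theta$ for $M$ odd. Define $\omega(t)$ by $dx/(xy\,\partial_y\Pgf)=\omega\,dz$.

The positive real points of the kernel curve form the \emph{oval}. It surrounds $(1,1)$ and is strictly convex in logarithmic coordinates. It is the image of a horizontal line, and after translating $z$ by $\sigma/2$ if necessary, this line is $\sigma/2+\R$. On it, $Y_j$ is minimal at $c_j+\sigma/2$ and maximal at $c_j+\frac12+\sigma/2$.

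An \emph{algebraic point} is a function $z(t)$ for which $X(z)$ and $Y(z)$ are algebraic in $t$. Such points form a group. The functions $\omega$, $\omega\sigma$, $\omega\beta$ and $\omega z$ are elliptic integrals, hence D-finite. Algebraic points defined for small $t$ are continued towards $t=1$ along a fixed path close to the real axis.

Call an algebraic point \emph{regular} if its limit at $t=1$ is a smooth point of the curve $\Pgf=1$. Call a function \emph{tame} if it is holomorphic at $t=1$ in some root of $1-t$. Put $d=2$ if $S=\{\pm1\}^2$, and $d=1$ otherwise.

\begin{Lemma}\label{lem:level}
\begin{enumerate}
\item The curve $\Pgf=1$ is singular only at $(1,1)$ and, if $d=2$, at $(-1,-1)$. If $d=2$, the shift $z\mapsto z+\sigma/2$ acts as $(x,y)\mapsto(-x,-y)$.
\item The functions $\omega$, $\theta$ and $\sigma-\frac d{2\pi i}\log(1-t)$ are tame. Moreover $\omega(1)\neq0$ and $0<\theta(1)<1$.
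\item A regular point can be written $\lambda\sigma+v$ with $v$ tame. Its \emph{level} $\lambda$ lies in $\Z$ if $d=1$, and in $\frac14+\frac12\Z$ if $d=2$.
\item A point of the oval with $X=1$ or $Y=1$ has this form with $\lambda\in\frac12+\Z$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $t<1$, the discriminant of the curve with respect to $y$ has two roots inside the unit circle and two outside \cite[Appendix A]{EP}. One of each pair is an extreme abscissa of the oval, and tends to $1$. So at $t=1$ every multiple root has modulus $1$. The same holds with $x$ and $y$ exchanged, so singular points satisfy $|x|=|y|=1$. There, $\Pgf=1$ forces $x^iy^j=1$ for all $(i,j)\in S$, which gives the points listed. They are nodes, since the Hessian of $\Pgf$ at $(1,1)$ is positive definite.

If $d=1$ the curve has one node and is irreducible. If $d=2$ its equation is $w_{1,1}(xy-1)^2+w_{1,-1}(x-y)^2=0$, and $(x,y)\mapsto(-x,-y)$ exchanges the two components. For $t<1$ this map is an involution without fixed points which preserves the strips, so it is the shift by $\sigma/2$. This proves (1).

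The oval is the vanishing cycle at each node, up to homology. The Picard--Lefschetz formula therefore gives the claims on $\omega$ and $\sigma$. After rescaling by $\sqrt{1-t}$, the ovals form an analytic family tending to an ellipse centred at $(1,1)$, on which $dz$ becomes the angular measure. This gives (4) and $0<\theta(1)<1$.

Two regular points with limits on the same component are joined by a path avoiding the nodes. So any two regular points differ by a tame function plus an element of $\frac\sigma d\Z$. Applied to $z$ and $z+\theta$ for a general regular $z$, this shows that the bounded function $\theta$ is tame. Applied to $z$ and $-z$, it shows that the levels of regular points form one class modulo $\frac1d$, contained in $\frac1{2d}\Z$. This class does not contain $\frac12$, because the integral of $dz$ from the oval to a regular point diverges as $t\to1$. This proves (3).
\end{proof}

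\begin{Lemma}\label{lem:beta}
If $M$ is even or the group is finite, then $\beta$ is a rational constant. Otherwise $\beta$ is not constant.
\end{Lemma}
\begin{proof}
The group is finite if and only if $\theta\in\Q$ for all $t$ \cite[Proposition C.3]{EP}. So it suffices to show that a constant $\theta$ is rational. By Lemma~\ref{lem:level} the family of curves is not isotrivial, so its monodromy group has finite index in $SL_2(\Z)$. Some loop therefore sends $\omega$ to $(k+l\sigma)\omega$ with $l\neq0$. Translation by $\theta$ is defined over $\C(t)$, so this loop changes $\theta\omega$ by a period. Hence $l\theta\in\Z$.
\end{proof}

\section{Functional equations and their solution}\label{sec:solution}
We write $f(z)$ for $X(z)^pY(z)^q$. The following is \cite[Lemma 7.7, Theorem 7.11 and Proposition 7.12]{EP}, with the constants absorbed into $\Vgf_j$ and $B$.

\begin{Proposition}\label{prop:EP}
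There are series $\Vgf_j$, for $-L-1\le j\le K$, such that
\begin{equation}\label{eq:func}
(1-t\Pgf)\Qgf_j=\delta_{j,0}f+\Vgf_j-\Vgf_{j-1}\qquad(-L\le j\le K).
\end{equation}
Each $\Vgf_j$ is a power series in $y_j$ and $t$, of degree at most one in $x_j$, and is a signed sum of generating functions of sets of walks. It does not involve $x_j$ if $j=-L-1$ or $j=K$. For $0<t<1$ there is a $\sigma$-periodic meromorphic function $A$ with
\begin{equation}\label{eq:VA}
\Vgf_j(X(z),Y(z);t)=A(z)-\mathbf 1_{j\ge0}f(z)\qquad(z\in\Omega_j\cup\Omega_{j+1}).
\end{equation}
The function $A$ is even and has no pole in $\Omega_{-L-1}\cup\dots\cup\Omega_0$. The function $B=f-A$ satisfies $B(\beta-z)=B(z)$ and has no pole in $\Omega_0\cup\dots\cup\Omega_{K+1}$.
\end{Proposition}

The generating function $f/(1-t\Pgf)$ of unconstrained walks converges inside the oval. Hence $\Vgf_j$ converges absolutely whenever $|y_j|$ is less than the maximum of $Y_j$ on the oval. By analytic continuation, \eqref{eq:VA} \emph{also holds on the segment} $\sigma/2+(c_j-\frac12,c_j+\frac12)$.

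\subsection{An explicit solution}
Write $\e(u)=e^{2\pi iu}$. For $|w|,|W|<1$, the logarithmic derivative of the elliptic gamma function is
\begin{equation}\label{eq:Phi}
\Phi(\xi;w,W)=\sum_{j,k\ge0}\frac{\xi w^jW^k}{1-\xi w^jW^k}+\sum_{j,k\ge1}\frac{\xi^{-1}w^jW^k}{1-\xi^{-1}w^jW^k}.
\end{equation}
It equals $\sum_{n\ne0}\xi^n/((1-w^n)(1-W^n))$ when $|wW|<|\xi|<1$. Put
\[\Psi(u)=\frac{2\pi i}\sigma\,\Phi\big(\e(-u/\sigma);\e(-1/\sigma),\e(-\beta/\sigma)\big).\]
This is meromorphic in $(u,\sigma,\beta)$ on the domain $\Im\sigma>0$, $\Im(\sigma/\beta)>0$. For real $t$ and $0<\Re u<1+\beta$,
\begin{equation}\label{eq:Psi}
\Psi(u)=\frac{2\pi i}\sigma\sum_{s\in\frac{2\pi i}\sigma\Z\setminus\{0\}}\frac{e^{su}}{(1-e^s)(1-e^{\beta s})}.
\end{equation}
Thus $\Psi(u+\sigma)=\Psi(u)=\Psi(1+\beta-u)$. By telescoping \eqref{eq:Phi}, the differences $\Psi(u)-\Psi(u+1)$ and $\Psi(u)-\Psi(u+\beta)$ are, up to constants, logarithmic derivatives of Jacobi theta functions for the lattices $\Z\beta+\Z\sigma$ and $\Z+\Z\sigma$. In particular, if $\zeta$ and $\wp$ are the Weierstrass functions of $\Z\beta+\Z\sigma$, then
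\begin{equation}\label{eq:diff}
\Psi(u+1)-\Psi(u)=-\zeta(u)+\text{an affine function of }u.
\end{equation}

Let $\mathcal U$ be the set of poles $u$ of $f$ in $\Omega_1\cup\Omega_2\cup\Omega_3$ with $|\Im u|<\Im\sigma/2$. It contains one representative of each pole. Define
\[\phi(s)=\sum_{\mathcal U}\Res_u f(u)e^{su},\qquad r(s)=\phi(s)+e^s\phi(-s).\]

\begin{Proposition}\label{prop:solution}
For some $C$ independent of $z$,
\begin{equation}\label{eq:A}
A(z)=C-\sum_{\mathcal U}\Res_uf(u)\big(\Psi(u+z)+\Psi(u-z)\big).
\end{equation}
\end{Proposition}
\begin{proof}
Let $\cL\subset\Omega_0$ be a path from a point to its translate by $\sigma$. For $s\in\frac{2\pi i}\sigma\Z$ put $\hat h(s)=\int_\cL h(z)e^{-sz}dz$. The function $A$ is holomorphic between $\cL$ and $-\cL$, and $B$ is holomorphic between $\cL$ and $\beta-\cL$. Hence $\hat A(-s)=\hat A(s)$ and $\hat B(-s)=e^{\beta s}\hat B(s)$. Moving $\cL$ to $\cL+1$ gives $(e^s-1)\hat f(-s)=2\pi i\phi(s)$. Since $A+B=f$, for $s\ne0$ we obtain
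\[\hat A(s)=\frac{\hat f(-s)-e^{\beta s}\hat f(s)}{1-e^{\beta s}}=-2\pi i\,\frac{\phi(s)+e^{(1+\beta)s}\phi(-s)}{(1-e^s)(1-e^{\beta s})}.\]
Each $u\in\mathcal U$ satisfies $0\le c_{-1}<\Re u<c_0+1<1+\beta$. So we can sum the Fourier series of $A$ on the imaginary axis using \eqref{eq:Psi}. This gives \eqref{eq:A}, because $\Psi(1+\beta-u+z)=\Psi(u-z)$.
\end{proof}

\subsection{Symbols}\label{sec:symbols}
A \emph{symbol} is a finite sum $\rho(s)=\sum_k\rho_k(s)e^{su_k}$. The \emph{exponents} $u_k$ are algebraic points, and the $\rho_k$ are polynomials over the field generated by $\omega$ and the algebraic functions. For example, $\phi$ is a symbol. Put $\rho^+(s)=\rho(s)+\rho(-s)$.

For a meromorphic function $h$, define $\langle h,\rho\rangle$ linearly by $\langle h,s^ne^{su}\rangle=h^{(n)}(u)$. If $u$ is identically a pole, we take the constant term of the Laurent expansion. By \eqref{eq:A},
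\begin{equation}\label{eq:pair}
\langle A,\psi\rangle=-\langle\Psi,\phi\psi^+\rangle\qquad\text{whenever }\psi(0)=0.
\end{equation}

Let $\cR$ be the ring of symbols with exponents taken modulo
\[\LL=\Z+\Z\beta+\Z\sigma.\]
It is a polynomial ring over a group algebra in characteristic zero, so it has no nilpotents. We call $u$ \emph{torsion} if it has finite order modulo $\LL$. If $u$ is not torsion and $c\ne0$, then $1-ce^{su}$ is not a zero divisor.

For a Laurent polynomial $h$, let $\phi_h\in\cR$ be the sum of the residues of $h(X(z),Y(z))e^{sz}$ over a period parallelogram. Thus $\phi_f^+=\phi^+=r$ in $\cR$. The next lemma is a form of the residue criterion of \cite{DHRS,HS}.

\begin{Lemma}\label{lem:dec}
Let $M$ be odd and the group infinite. If $\phi_h^+=0$, then $h$ decouples. Otherwise $h$ is of the form $R_1(x)+R_2(y)$ for at most countably many $t$.
\end{Lemma}
\begin{proof}
Outside a countable set of $t$, the number $\beta$ is irrational, and no accidental congruence of exponents or vanishing of coefficients occurs. Fix such a $t$. Being of the form $R_1+R_2$ means that $h=h_1+h_2$ with $h_1,h_2$ elliptic, $h_1$ even and $h_2(\beta-z)=h_2(z)$. The function $J(z)=h(z)-h(-z)$ has residue sum $\phi_h^+$. If $h=h_1+h_2$, then $J(z)=h_2(z)-h_2(z+\beta)$, so $\phi_h^+=0$.

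Conversely, suppose $\phi_h^+=0$. Then some combination $\varpi$ of translates and derivatives of the zeta function of $\Z+\Z\sigma$ makes $J(z)-\varpi(z)+\varpi(z+\beta)$ free of poles, hence constant. The function $h_2(z)=\frac12(\varpi(z)+\varpi(\beta-z))$ is elliptic, and $h_2(z)-h_2(-z)=J(z)$ because $J$ is odd. So $h-h_2$ is even.
\end{proof}

We now write each of our series in the form \eqref{eq:pair}. For $M$ odd and $t$ small, let
\[z_1=\sigma/2+\eta_1,\qquad z_2=\sigma/2+\beta/2+\eta_2,\qquad 0<\eta_1,\eta_2<\tfrac12,\]
be the points where $Y_{-L-1}$ and $Y_K$ take the values of $y_{-L-1}$ and $y_K$ at $(a,b)$. One of them lies on the line $x=a$ and the other on $y=b$.

\begin{Lemma}\label{lem:series}
\begin{enumerate}
\item Up to an algebraic function, $(1-t\Pgf)\Qgf_j$ equals $\langle A,\psi\rangle$, where
\[\psi=\alpha e^{sz}+(1-\alpha)e^{s(2c_j-z)}-\alpha'e^{sz'}-(1-\alpha')e^{s(2c_{j-1}-z')}.\]
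Here $Y_j(z)=y_j$, $Y_{j-1}(z')=y_{j-1}$, and $\alpha,\alpha'$ are algebraic in $x,y,t$.
\item For $M$ odd, $(1-t\Pgf(a,b))\sum_j\Qgf_j(a,b;t)$ equals $A(z_2)-A(z_1)$ up to an algebraic function.
\item Up to a D-finite function, $\Egf(t)$ equals $\langle A,\psi\rangle$, where $\psi=\pm\frac\omega t\sum\Res g(z)e^{sz}$. The sum is over the poles of $g$ in $\Omega_{j-1}\cup\Omega_j\cup\Omega_{j+1}$, modulo $\sigma$.
\end{enumerate}
In each case $\psi(0)=0$.
\end{Lemma}
\begin{proof}
Since $\Vgf_j$ is affine in $x_j$, it is obtained by interpolation from its values \eqref{eq:VA} at $z$ and $2c_j-z$. This gives (1). Summing \eqref{eq:func} over $j$ gives (2).

For (3), integrate $(\delta_{j,0}f+\Vgf_j-\Vgf_{j-1})g/(1-t\Pgf)$ over a torus close to $|x|=|y|=1$. The first term gives a period of an algebraic form, which is D-finite. In the second term, push the $x_j$ contour to infinity. In the third, push the $y_j$ contour to infinity. There is no residue at infinity, because $g$ has degree at most $-1$ in $x_j$ and at most $0$ in $y_j$. We obtain
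\[\pm\frac\omega{2\pi i t}\Big(\int_{\cL^+}\Vgf_j\,g\,dz-\int_{\cL^-}\Vgf_{j-1}\,g\,dz\Big).\]
Here $\cL^+$ runs upwards near the right boundary of $\Omega_{j+1}$, and $\cL^-$ runs upwards near the left boundary of $\Omega_{j-1}$. The relative sign depends only on orientations. It is found by replacing both $\Vgf_j$ and $\Vgf_{j-1}$ by $1$, since $\int_{\cL^+}g\,dz=\int_{\cL^-}g\,dz$.

Now substitute \eqref{eq:VA}. The terms $\omega\int fg\,dz$ are periods. What remains is $\pm\frac\omega t\sum\Res Ag$. By Proposition~\ref{prop:EP}, the principal parts of $A$ between the contours are principal parts of $f$, so they contribute an algebraic function.
\end{proof}

\subsection{A positivity property}
Put $s_m=2\pi im/\beta$. The next proof identifies $A(z)-A(z-1)$ with an escape probability, as in the construction of harmonic functions in \cite{IRL}.

\begin{Proposition}\label{prop:pos}
For every $t\in(0,1)$ we have $r(s_1)\neq0$, and $A$ is not $1$-periodic.
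\end{Proposition}
\begin{proof}
Put $\Delta(z)=A(z)-A(z-1)$. Let $z\in\sigma/2+(c_{j-1}+\frac12,c_j+\frac12)$ with $-L\le j\le K$, and put $(x,y)=(X(z),Y(z))$. The numbers $tw_{m,n}x^my^n$ are the step probabilities of a random walk. Its drift is the outward normal to the oval in logarithmic coordinates, which lies in the interior of quadrant $j$. Let $\pi_n$ be the probability that this walk is in quadrant $j$ at time $n$ without having left the cone.

Evaluate \eqref{eq:func} at $(x,y;\varrho t)$ and let $\varrho\uparrow1$. Apply \eqref{eq:VA} to $\Vgf_j$ at $z$, and to $\Vgf_{j-1}$ at $z-1$. This gives
\[\Delta(z)=f(z)\lim_{\varrho\uparrow1}(1-\varrho)\sum_n\pi_n\varrho^n\ge0.\]
For $j=0$ the limit is positive. Indeed, $S$ contains one of $(1,1)$, $(1,0)$, $(0,1)$, as well as steps increasing each coordinate. So the walk can get far from both axes within quadrant $0$. By the law of large numbers, it then stays there with positive probability. Thus $\Delta$ is non-negative, and not identically zero, on $\sigma/2+(\frac12,\frac12+\frac\beta2)$.

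The residues of $f$ sum to zero, so \eqref{eq:A} and \eqref{eq:diff} give
\[\Delta(z)=\sum_{\mathcal U}\Res_uf(u)\big(\zeta(z-u)+\zeta(z-1+u)\big).\]
Hence $\Delta$ has periods $\beta$ and $\sigma$, and $\Delta(1-z)=-\Delta(z)$. Integrate $\Delta(z)e^{s_1z}$ around a period rectangle with horizontal sides on $\pm\sigma/2+\R$. We find
\[2\pi i\,r(s_1)=2ie^{s_1/2}\big(e^{-s_1\sigma/2}-e^{s_1\sigma/2}\big)\int_0^{\beta/2}\Delta\Big(\frac{1+\sigma}2+\xi\Big)\sin\frac{2\pi\xi}\beta\,d\xi\ne0.\qedhere\]
\end{proof}

\textbf{Remark:} If $\Qgf(x,y;t)$ were rational in $x$ for some fixed $t$, then $A$ would be $1$-periodic. So Question 2 of \cite{EP} has a negative answer.

\section{Finite group and decoupling cases}\label{sec:upper}

\begin{Proposition}\label{prop:finite}
If $M$ is even or the group is finite, then $\Qgf_j$ is D-finite in all three variables, and $\Tgf$ and $\Egf$ are D-finite. If in addition $\Qgf_j$ is algebraic in $x$, then it is algebraic over $\C(x,y,t)$.
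\end{Proposition}
\begin{proof}
Write the sum in \eqref{eq:A} as an integral over $\cL+1$ minus an integral over $\cL$. The poles of $\Psi(u\pm z)$ between these contours contribute finitely many values of $f$ at points of $\mp z+\LL$. By \eqref{eq:diff} and the addition formula for $\zeta$,
\[A(z)=C'+\text{(an algebraic function)}+\frac1{2\pi i}\int_\cL f(u)\frac{\wp'(u)\,du}{\wp(u)-\wp(z)}.\]
Since $\beta$ is a rational constant, $\Z\beta+\Z\sigma$ is commensurable with $\Z+\Z\sigma$. So $\wp(u)/\omega^2$ is algebraic over $\C(X(u),t)$. The integral is therefore a period of an algebraic family of differential forms, and is D-finite in its parameters. The constant $C'$ cancels in Lemma~\ref{lem:series}(1), so $\Qgf_j$ is D-finite. So are its coefficients and specialisations \cite{Lipshitz}.

If $\Qgf_j$ is algebraic in $x$, then for each $t$ the function $A$ has a positive integer period \cite[Lemmas 6.4 and 8.1]{EP}. One integer serves for uncountably many $t$, hence for all. So $A$ is a rational function on a curve isogenous to the kernel curve. By \eqref{eq:A}, its poles and its principal parts in the coordinate $\omega z$ are algebraic in $t$. These determine $A$ up to a constant, so $A(z)-A(z')$ is algebraic. Lemma~\ref{lem:series}(1) completes the proof.
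\end{proof}

\begin{Proposition}\label{prop:Dalg}
If $\psi(0)=0$ and $\phi^+\psi^+=0$ in $\cR$, then $\langle A,\psi\rangle$ is D-algebraic. This also holds, in each variable, when $\psi$ depends algebraically on $x$ and $y$.
\end{Proposition}
\begin{proof}
Put $\rho=\phi\psi^+$. Since $\Psi(1+\beta-u)=\Psi(u)$,
\[2\langle\Psi,\rho\rangle=\langle\Psi,\rho(s)+e^{(1+\beta)s}\rho(-s)\rangle.\]
The last symbol is zero in $\cR$. So it is a combination of terms $s^ne^{su}(1-e^{sl})$ with $l\in\{1,\beta,\sigma\}$. Each term contributes zero, or a derivative of the logarithm of a theta function, or, at a pole, an Eisenstein series, up to elementary factors. These functions are D-algebraic in all their arguments, and we substitute D-algebraic functions into them. The result is D-algebraic by the standard closure properties (see \cite[Section 6]{BBMR} and \cite[Section 3]{Dreyfus}).
\end{proof}

\section{Expansion at the critical point}\label{sec:critical}
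In this section $M$ is odd and the group is infinite, so $\beta$ is not constant. We start with the logarithmic derivative of the modular relation in \cite{FV}, and include the short proof.

\begin{Lemma}\label{lem:modular}
Suppose that $\sigma$, $\sigma/\beta$ and $1/\beta$ have positive imaginary parts. Then
\[\frac{\Psi(u)}{2\pi i}=\Pi(u)+\Phi\big(\e(u-\beta);\e(-\beta),\e(\sigma)\big)-\frac1\beta\,\Phi\big(\e(u/\beta);\e(1/\beta),\e(\sigma/\beta)\big),\]
where $\beta\sigma\,\Pi(u)$ is a fixed polynomial in $u,\beta,\sigma$.
\end{Lemma}
\begin{proof}
Let $u$ lie in the open hexagon $(0,1)+(0,1)\beta+(0,1)\sigma$. The function
\[\frac{e^{su}}{(1-e^s)(1-e^{\beta s})(1-e^{\sigma s})}\]
decays exponentially as $s\to\infty$ away from its poles, so its residues sum to zero. The residue at $0$ is $\Pi(u)$. The other poles, in $\frac{2\pi i}\sigma\Z$, $2\pi i\Z$ and $\frac{2\pi i}\beta\Z$, give the other three terms. The identity extends meromorphically to all $u$.
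\end{proof}

Let $\psi$ be a symbol with $\psi(0)=0$ whose exponents are of the types in Lemma~\ref{lem:level}(3) and (4). For a symbol $\rho$ whose exponents have levels in $\frac14\Z$, define $\rho^{[k]}$ as follows: keep the terms whose exponent $\lambda\sigma+v$ satisfies $4\lambda\equiv k\pmod4$, and replace this exponent by $v$. Put $\nu=r\psi^+$, and define a formal series in a new variable $Z$ by
\begin{equation}\label{eq:G}
G(t,Z)=\sum_{N\ge1}R_N(t)Z^N=\frac{2\pi i}\beta\sum_{m,k\ge1}\frac{\nu^{[k]}(s_m)}{1-e^{s_m}}Z^{mk}.
\end{equation}
Fix $t_0<1$ close to $1$ with $\beta'(t_0)\ne0$, and a small disc $V$ centred at $t_0$. Each $R_N$ is meromorphic on $V$. Put $Z_0=\e(\sigma/(4\beta))$ and $D=\partial_t+(Z_0'/Z_0)Z\partial_Z$.

\begin{Proposition}\label{prop:free}
Let $F=\langle A,\psi\rangle$.
\begin{enumerate}
\item If $F$ is D-finite, then $G=0$.
\item If $F$ is D-algebraic, then $G$ satisfies a non-trivial polynomial equation in $G,DG,D^2G,\dots$ with coefficients in $\C[t]$.
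\end{enumerate}
\end{Proposition}
\begin{proof}
By \eqref{eq:pair}, $F$ continues meromorphically along any path on which $\Im\sigma>0$ and $\Im(\sigma/\beta)>0$, avoiding finitely many branch points. In particular it continues to $V$. Since $\Psi$ is $\sigma$-periodic, we may reduce all levels in $\rho=\phi\psi^+$ to $[0,1)$.

By Lemma~\ref{lem:level}, some number $n_0$ of turns around $t=1$ fixes $\beta$, the coefficients of $\rho$ and the tame parts of its exponents, and adds a positive multiple $4h$ of $4$ to $\sigma$. Let $F_n$ be obtained from $F$ by moving along the real axis towards $1$, making $nn_0$ turns, and returning to $t_0$.

This path is allowed. On the real axis $\beta$ is positive. On a sufficiently small circle, depending on $n$, we have $\Im(\sigma/\beta)>0$, because $\beta(1)>0$ and $\Im\sigma\to\infty$ while $\Re\sigma$ stays bounded. Moreover, every $F_n$ continues to the same set $U=\{t\in V:\Im(1/\beta)>0\}$, since $\Im((\sigma+4hn)/\beta)>0$ there.

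Apply Lemma~\ref{lem:modular} on $U$, with $\sigma+4hn$ in place of $\sigma$. The polynomial $\Pi$ contributes the $n$-th branch $E_n$ of a D-algebraic function $E$, and $E_n$ is rational in $n$. The first $\Phi$ does not depend on $n$. In the second $\Phi$, put $Z=\e((\sigma+4hn)/(4\beta))$. For an exponent $u=\lambda\sigma+v$, expanding \eqref{eq:Phi} gives a term independent of $Z$, plus
\[\sum_{m\ge1}\frac1{1-e^{s_m}}\Big(e^{s_mv}\sum_{k\ge1,\ k\equiv4\lambda}Z^{mk}+e^{s_m}e^{-s_mv}\sum_{k\ge1,\ k\equiv-4\lambda}Z^{mk}\Big),\]
with congruences modulo $4$. Differentiating in $u$ multiplies the two parts by $s_m$ and $-s_m$. Since $\rho(s)+e^s\rho(-s)=\nu(s)$, we obtain for all large $n$
\begin{equation}\label{eq:branches}
F_n(t)=E_n(t)+R_0(t)+G(t,Z_0w^n),\qquad w=\e(h/\beta).
\end{equation}
This holds on a small open set $U'\subset U$. There $R_0$ is holomorphic and independent of $n$, the function $w$ is non-constant with $|w|<1$, and $G$ converges for small $Z$.

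(1) If $F$ is D-finite, its branches span a finite-dimensional space. So there is a non-zero polynomial $\gamma(T)=\sum\gamma_kT^k$ with $\sum\gamma_kF_{n+k}=0$ for all $n$. By \eqref{eq:branches}, the series $\sum_N\gamma(w^N)R_N(Z_0w^n)^N$ is rational in $n$. It decays exponentially, so it is zero. Hence $\gamma(w^N)R_N=0$ for all $N\geq1$, and $G=0$.

(2) If $F$ is D-algebraic, then so is $F-E$, and all branches $F_n-E_n$ satisfy one equation $\mathcal P=0$. On functions of $(t,Z_0w^n)$, the derivative $d/dt$ acts as $D+n(w'/w)Z\partial_Z$. Substituting \eqref{eq:branches} into $\mathcal P$ therefore gives a finite sum
\[\sum_ln^lH_l(t,Z_0w^n)=0\qquad\text{for all large }n.\]
The $H_l$ are holomorphic at $Z=0$, and $H_0$ is the result of substituting $R_0+G$ into $\mathcal P$ with the derivation $D$. If the $H_l$ were not all zero, the lowest power of $Z$ occurring in them would dominate as $n\to\infty$, with a non-zero polynomial in $n$ as coefficient. So $H_0=0$.

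Setting $Z=0$ shows that $R_0$ also satisfies $\mathcal P=0$. Thus $R_0+G$ and $R_0$ are differentially algebraic over $\C(t)$ for the derivation $D$, and so is their difference $G$. The resulting equation holds coefficient by coefficient on $U'$, hence on $V$.
\end{proof}

By Lemma~\ref{lem:poles} in the appendix, the conclusion of (2) implies that \emph{all the $R_N$ are analytic on one real interval}. The next lemma exploits this.

\begin{Lemma}\label{lem:pure}
Let $\mu_1,\mu_2,\dots$ be constant multiples of one symbol, and consider the series $\sum_{m,k\ge1}\mu_k(s_m)Z^{mk}/(1-e^{s_m})$. If all its coefficients are analytic on one real interval, then each $\mu_k$ vanishes when exponents are taken modulo $\Z+\Z\beta$. If the series is zero, then $\mu_k(s_1)=0$ for all $k$.
\end{Lemma}
\begin{proof}
Let $k_0$ be least with $\mu_{k_0}\ne0$, and put $h_m=\mu_{k_0}(s_m)/(1-e^{s_m})$. The coefficient of $Z^{mk_0}$ is $h_m$ plus a constant combination of $h_1,\dots,h_{m-1}$. This proves the second claim. It also shows that every $h_m$ is analytic on the interval. Hence $\mu_{k_0}(2\pi in)=0$ whenever $n\ge1$ and $n\beta(t)$ is an integer. Now apply Lemma~\ref{lem:characters}.
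\end{proof}

Put $\chi=1$ if $d=1$, and $\chi=(-1)^{p+q}$ if $d=2$. The poles of $f$ are regular, and $f(z+\sigma/d)=\chi f(z)$. So $r^{[k]}=0$ unless $k/4$ is the level of a regular point, and $r^{[k+4/d]}=\chi r^{[k]}$. By Proposition~\ref{prop:pos}, these remaining $r^{[k]}$ do not vanish identically at $s_1$.

For a fourth root of unity $\varepsilon$, put $\rho^\varepsilon=\sum_{k=0}^3\varepsilon^k\rho^{[k]}$. The map $\rho\mapsto\rho^\varepsilon$ is multiplicative, and we have just seen that
\begin{equation}\label{eq:eps}
r^\varepsilon(s_1)\not\equiv0\quad\Longleftrightarrow\quad\varepsilon^{4/d}=\chi.
\end{equation}

\begin{Corollary}\label{cor:main}
Suppose that the exponents of $\psi$ are all regular, or all have level in $\frac12+\Z$. Then $\langle A,\psi\rangle$ is D-algebraic if and only if $\phi^+\psi^+=0$ in $\cR$. It is not D-finite if $(\psi^+)^\varepsilon(s_1)\not\equiv0$ for some $\varepsilon$ with $\varepsilon^{4/d}=\chi$.
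\end{Corollary}
\begin{proof}
The $\nu^{[k]}$ vanish outside one class of $k$ modulo $4/d$, and $\nu^{[k+4/d]}=\chi\nu^{[k]}$. So Lemma~\ref{lem:pure} applies to \eqref{eq:G}. If $\langle A,\psi\rangle$ is D-algebraic, Proposition~\ref{prop:free}(2) and Lemma~\ref{lem:poles} give $\nu=0$ in $\cR$. The converse is Proposition~\ref{prop:Dalg}. If $\langle A,\psi\rangle$ is D-finite, Proposition~\ref{prop:free}(1) gives $\nu^\varepsilon(s_1)\equiv0$ for all $\varepsilon$, and we conclude by \eqref{eq:eps}.
\end{proof}

\section{Nature of the series}\label{sec:nature}
Except in Section~\ref{sec:three}, we assume that $M$ is odd and the group is infinite.

\subsection{Walks with a fixed endpoint}
\begin{proof}[Proof of Theorem~\ref{thm:end}]
Take $\psi$ from Lemma~\ref{lem:series}(3). Its exponents are regular, and $\psi^+$ is a unit times $\phi_g^+$ in $\cR$. So Corollary~\ref{cor:main} gives the criterion for D-algebraicity.

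Now consider the reversed model, with step polynomial $\Pgf(1/x,1/y)$, in the same cone and starting from the given endpoint. It is parameterised by $(1/X,1/Y)(z+\frac12)$, with the same $\sigma$ and $c_j$, and with strips $\Omega_{k+2}-\frac12$ up to boundaries. Its starting monomial is $g(z+\frac12)$. After rotating quadrant $j$ to quadrant $0$, its set $\mathcal U$ consists of the exponents of $\psi$ shifted by $\frac12$, modulo $\sigma$. Its symbol $r$ is therefore $\pm(t/\omega)e^{s/2}\psi^+$, up to shifts of exponents by $\sigma$.

By \eqref{eq:eps} for the reversed model, $(\psi^+)^\varepsilon(s_1)\not\equiv0$ for every $\varepsilon$ if $d=1$, and for $\varepsilon^2=(-1)^{p'+q'}$ if $d=2$. So $\Egf$ is not D-finite, except in the stated case. In that case there are no walks, because diagonal steps preserve the parity of the sum of the coordinates.
\end{proof}

\subsection{All walks}
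By Lemma~\ref{lem:series}(2) we must study $\psi=e^{sz_2}-e^{sz_1}$, for which
\begin{equation}\label{eq:factor}
\psi^+=e^{-sz_2}\big(1-e^{s(z_2-z_1)}\big)\big(1-e^{s(z_2+z_1)}\big).
\end{equation}
Let $1/t_i$ be the minimum of $\Pgf$ on the positive part of the line defining $z_i$. If $t_i<1$, this line is tangent to the oval at $t=t_i$. Then $\eta_i$ has a square-root branch point there, with value $0$ or $\frac12$, and $z_i$ is regular. If $t_i=1$, the line passes through $(1,1)$. Then $\eta_i$ is analytic on $(0,1)$ and tends to $\frac14$, and $z_i$ has level $\frac12$.

\begin{Lemma}\label{lem:sym}
\begin{enumerate}
\item If $z_2\pm z_1$ is torsion, then $t_1=t_2$ and $z_2\pm z_1\in\frac\beta2+\frac12\Z+\Z\sigma$.
\item We have $\phi^+\psi^+=0$ in $\cR$ if and only if $f^*$ decouples. If $t_1\neq t_2$, then $f^*=f$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Here $\eta_2\pm\eta_1\in\Q+\Q\beta$ is analytic on $(0,1)$, which forces $t_1=t_2$. Identify $\C/(\Z+\Z\sigma)$ with the Jacobian of the kernel curve. The point $\beta$ is defined over $\C(t)$ and has infinite order. The point $2\eta_i$ is the difference of the two points where a line meets the curve. It is defined over a quadratic extension of $\C(t)$ and is negated by conjugation. Taking the trace of the relation to $\C(t)$ shows that the coefficient of $\beta$ is zero. So $\eta_2\pm\eta_1$ is constant, and its value at $t_1$ lies in $\frac12\Z$.

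(2) Let $h$ be an automorphism of the kernel curve over $\C(t)$ which preserves or exchanges the divisors $x=a$ and $y=b$. Blowing up the eight base points of the pencil $\Pgf=\text{const}$ in $\mathbb P^1\times\mathbb P^1$ gives a relatively minimal elliptic surface, and $h$ extends to an automorphism of it (see \cite{Duistermaat}). The two lines avoid the base points, so $h$ preserves or exchanges the pencils $x=\text{const}$ and $y=\text{const}$. Thus $h$ is given by two M\"obius maps. Since it preserves $\Pgf$, these maps preserve $\{0,\infty\}$. In the original coordinates, where $a=b=1$, each of them is therefore the identity or inversion. This has two consequences.
\begin{itemize}
\item If the shift by $\frac12$ is defined over $\C(t)$ and preserves both divisors, it is the element $(1/x,1/y)$ of $H$.
\item If a reflection $z\mapsto\kappa-z$ is defined over $\C(t)$ and exchanges the divisors, it is the element $(y,x)$ or $(1/y,1/x)$ of $H$.
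\end{itemize}
Conversely, every non-trivial element of $H$ acts on the curve in one of these ways. A reflection exchanges the divisors exactly when $\kappa\equiv z_2\pm z_1$ and $2\kappa\equiv\beta$ modulo $\Z+\Z\sigma$. Composing $f$ with such a reflection multiplies $\phi^+$ by $-e^{s\kappa}$ in $\cR$. Composing with the shift multiplies it by $e^{s/2}$. By Lemma~\ref{lem:dec}, it suffices to compare $\phi^+\psi^+$ with $\phi^+_{f^*}$.

\textbf{Case 1:} neither of $z_2\pm z_1$ is torsion. This includes the case $t_1\ne t_2$. Then $H$ is trivial, and $\psi^+$ is not a zero divisor.

\textbf{Case 2:} exactly one of them, $\kappa$, is torsion. By (1), the reflection $z\mapsto\kappa-z$ exchanges the divisors. It is the only reflection that does so, hence it is defined over $\C(t)$ and generates $H$. Thus $\phi_{f^*}^+=(1-e^{s\kappa})\phi^+$, and the other factor in \eqref{eq:factor} is not a zero divisor.

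\textbf{Case 3:} both are torsion. By (1) both $\eta_i$ are constant, so $\eta_1=\eta_2=\frac14$. The point $\frac12=2\eta_1$ equals its conjugate, so $(1/x,1/y)\in H$. In $\cR$, the symbol $\psi^+$ is a unit times $(1-e^{s\beta/2})(1+e^{s/2})$.

If $\beta/2$ is defined over $\C(t)$, then $H$ has order $4$, and $\phi^+\psi^+$ is a unit times $\phi_{f^*}^+$. Otherwise $H$ has order $2$ and $\phi_{f^*}^+=(1+e^{s/2})\phi^+$. The differences between the exponents of this symbol are defined over $\C(t)$, while $\beta/2$ is not. So $\phi_{f^*}^+$ and $e^{s\beta/2}\phi_{f^*}^+$ have no exponent in common, and $\phi^+\psi^+=0$ if and only if $\phi_{f^*}^+=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
First suppose that $t_1,t_2<1$ or $t_1=t_2=1$. Then Corollary~\ref{cor:main} applies, and Lemma~\ref{lem:sym}(2) gives the criterion for D-algebraicity.

For non-D-finiteness we check that $(\psi^+)^\varepsilon(s_1)\not\equiv0$ for every $\varepsilon$. Write $z_2\pm z_1=\lambda\sigma+v$. The corresponding factor of \eqref{eq:factor} becomes $1-\varepsilon^{4\lambda}\e(v/\beta)$. If it vanished identically, then $v\in\frac\beta4\Z$, so $z_2\pm z_1$ would be torsion. Lemma~\ref{lem:sym}(1) would then give $\lambda\in\Z$ and $v=(\beta+k)/2$ with $k\in\Z$. The factor would be $1+\e(k/(2\beta))$, which is not identically zero.

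It remains to treat the case where exactly one of $t_1,t_2$, say $t_*$, is less than $1$. Then $f^*=f$. If $f$ decouples, $\Tgf$ is D-algebraic by Proposition~\ref{prop:Dalg}.

Let $z=\lambda\sigma+v$ be the point among $z_1,z_2$ that branches at $t_*$. Continue the coefficients of $G$ from $t_0$ back to $t_*$, once around $t_*$, and forward to $t_0$ again. Call the result $\tilde G$. The other point, the poles of $f$, and $\omega,\sigma,\beta$ are unchanged. The point $z$ is replaced by an element of $\sigma+\Z+\Z\beta-z$. So $v$ is replaced by a function $\tilde v$ with
\[v+\tilde v\in(1-2\lambda)\sigma+\Z+\Z\beta.\]
Since $\lambda\ne\frac12$, the sum $v+\tilde v$ is unbounded at $t=1$. The difference $\tilde v-v$ branches at $t_*$. Hence neither lies in $\Q+\Q\beta$.

As $8\lambda$ is a multiple of $4/d$, we have $r^{[k+4\lambda]}=\chi'r^{[k-4\lambda]}$ for a fixed sign $\chi'$. Therefore $\pm\frac\beta{2\pi i}(\tilde G-G)$ is the series of Lemma~\ref{lem:pure} with
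\[\mu_k=r^{[k-4\lambda]}\big(e^{s\tilde v}-e^{sv}\big)\big(1-\chi'e^{-s(v+\tilde v)}\big).\]
The last two factors do not vanish identically at $s_1$. They are not zero divisors when exponents are taken modulo $\Z+\Z\beta$.

If $\Tgf$ were D-finite, then $G=\tilde G=0$. Hence $r^{[k]}(s_1)\equiv0$ for all $k$, contradicting \eqref{eq:eps}. If $\Tgf$ is D-algebraic, the equation of Proposition~\ref{prop:free}(2) continues along the loop to an equation for $\tilde G$. By Lemma~\ref{lem:poles}, the coefficients of $G$ and $\tilde G$ are all analytic on one interval. Lemma~\ref{lem:pure} then gives $r=0$ in $\cR$, so $f$ decouples.
\end{proof}

\subsection{The three-variable series}\label{sec:three}
\begin{proof}[Proof of Theorem~\ref{thm:three}]
The coefficients of $\Qgf_j$ in $t$ are Laurent polynomials. So, by linear algebra, an equation in $t$ can be taken with coefficients in $\C[x,y,t]$. In particular, algebraicity in $t$ implies algebraicity in $x$. If $M$ is even or the group is finite, the theorem now follows from Proposition~\ref{prop:finite}.

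Let $M$ be odd and the group infinite. By \cite{EP} and Lemma~\ref{lem:dec}, $\Qgf_j$ is not D-finite in $x$, and it is D-transcendental in $x$ unless $f$ decouples. If $f$ decouples, then $\Qgf_j$ is D-algebraic in every variable, by Lemma~\ref{lem:series}(1) and Proposition~\ref{prop:Dalg}.

Suppose that $\Qgf_j$ satisfies a linear differential equation in $t$. Taking the terms of lowest degree in $x_j$, and then in $y_j$, shows that some non-zero coefficient of $\Qgf_j$ is D-finite. This contradicts Theorem~\ref{thm:end}.

Suppose that $\Qgf_j$ is D-algebraic in $t$. Then so is $\Qgf_j(a,b;t)$ for general $a,b>0$. We may assume that $a,b\ne1$, and that the lines $x=a$ and $y=b$ are tangent to the oval at different values of $t$. In Lemma~\ref{lem:series}(1), the exponents are then regular and $z\pm z'$ are not torsion. Since $2c_j,2c_{j-1}\in\LL$, in $\cR$ we have
\[\psi^+=e^{-sz}\big(1-e^{s(z-z')}\big)\big(1-e^{s(z+z')}\big),\]
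which is not a zero divisor. By Corollary~\ref{cor:main}, $\phi^+=0$, so $f$ decouples.

Finally, $\Cgf$ has the same nature in $x$ as the $\Qgf_j$ \cite[Theorems 6.5--6.7]{EP}. The positive statements in $t$ pass to the sum $\Cgf$. When the group is infinite, the negative ones follow from Theorem~\ref{thm:total} applied to $\Cgf(a,b;t)$ for general $a,b$, where $f^*=f$.
\end{proof}

\subsection{Unweighted models}\label{sec:unweighted}
\begin{proof}[Proof of Corollary~\ref{cor:unweighted}]
Centrally symmetric unweighted models have finite groups \cite{BMM}, so $S$ is not centrally symmetric. In particular $d=1$. Modulo $\LL$, the poles of $X$ are $\pm u$ and those of $Y$ are $\pm u'$, for some $u,u'$.

We claim that if $\phi_{xy}^+\ne0$, then its leading coefficient in $s$ is a unit times at most two factors $1-e^{s\kappa}$ with $\kappa\notin\LL$. We also claim that two of these $\kappa$ can be torsion only if
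\begin{equation}\label{eq:hex}
(1,1)\in S\qquad\text{and}\qquad(1,-1),(-1,1)\notin S.
\end{equation}

Suppose first that $(1,1)\notin S$. Then $X$ and $Y$ share a pole, so we may take $u'=u$. If $2u\in\LL$, the symbol has only one exponent. Otherwise $X$ and $Y$ have simple poles, and $XY$ has exactly one double pole. The leading coefficient is then a unit times $1-e^{2su}$.

Suppose next that $(1,1)\in S$, and let $A_1(x)=[y]\Pgf$. If $\bar y$ is the other root of the kernel, then $x(y-\bar y)\,\omega\,dz=dx/A_1(x)$. This form has only simple poles. They lie over $x=\infty$, and over abscissas of poles of $Y$, with opposite total residues. So $\phi_{xy}^+$ is a unit times
\begin{equation}\label{eq:xy}
e^{su'}+e^{-su'}-e^{su}-e^{-su}=e^{-su'}\big(1-e^{s(u'-u)}\big)\big(1-e^{s(u'+u)}\big).
\end{equation}
If both $u'\pm u$ are torsion, then so are $u$ and $u'$. Their levels are integers, so they are real modulo $\sigma$. By Schwarz reflection, $X$ and $Y$ are real on $\R$. But if $(1,-1)\in S$, then at the poles of $X$ the value of $Y$ is a root of $y^2+1$ or $y^2+y+1$, which is not real. The same argument excludes $(-1,1)$. This proves the claim, and its analogue for $1/(xy)$ follows by reversing the steps.

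A product of two factors $1-e^{s\kappa}$ with $\kappa\notin\LL$ is never zero, and factors with $\kappa$ not torsion are not zero divisors.

For $\Tgf$, only the case where $H$ is generated by $(1/y,1/x)$ needs an argument. There $\phi_{f^*}^+=(1-e^{s\kappa})\phi^+_{xy}$ with $\kappa\notin\LL$. If this is zero while $\phi_{xy}^+\neq0$, then \eqref{eq:hex} holds. Together with the symmetry and non-singularity, this forces $S$ to contain the six steps other than $\pm(1,-1)$. Then $S$ is centrally symmetric, a contradiction.

For returning walks, suppose that $\phi_{xy}^+$ and $\phi^+_{1/(xy)}$ are non-zero with product zero. One of them has two torsion factors, so $\pm(1,-1)\notin S$ and $S$ contains $(1,1)$ or $(-1,-1)$. The kernel equation shows that $w_{1,1}xy+w_{-1,-1}/(xy)$ decouples. Hence both weights are non-zero and the two symbols are proportional. Their product is then non-zero, as $\cR$ has no nilpotents. This is a contradiction.
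\end{proof}

\textbf{Example:} Let $\Pgf=w(xy+\frac1{xy})+x+\frac1x+y+\frac1y$ and $(p,q)=(1,1)$. The limiting ellipse gives $\cos(\pi\theta(1))=-w/(w+1)$, so the group is infinite for general $w>0$. The kernel equation shows that $f^*=2(xy+\frac1{xy})$ decouples, so $\Qgf(1,1;t)$ is D-algebraic.

On the other hand, \eqref{eq:xy} still applies, with $u$ and $u'$ the points $(\infty,0)$ and $(0,\infty)$. They are exchanged both by $(1/x,1/y)$ and by $(y,x)$. So $u'-u\equiv\frac12$ and $u'+u\in\frac\beta2+\frac12\Z$ modulo $\LL$. Hence $xy$ does not decouple, and $\Qgf(x,y;t)$ is D-transcendental in each variable.

\section{Conclusion and further questions}
For every non-singular weighted model, every cone and every starting point, we have placed the three-variable series in the hierarchy as a function of $t$. We have also decided whether $\Tgf$ and $\Egf$ are D-finite and whether they are D-algebraic. We have not decided when these one-variable series are algebraic in the D-finite cases. Theorem~\ref{thm:total} suggests an answer for $\Tgf$.

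\begin{Question}
For $M$ odd and a finite group, is $\Tgf(t)$ algebraic if and only if $f^*$ decouples?
\end{Question}

The criterion of Theorem~\ref{thm:end} is exact, but $\cR$ has zero divisors, so it does not always reduce to the decoupling of $f$ or $g$.

\begin{Question}
Does the criterion of Corollary~\ref{cor:unweighted} for returning walks hold for all weighted models?
\end{Question}

\appendix
\section{Two lemmas on poles and exponential sums}

\begin{Lemma}\label{lem:poles}
Let $\alpha$ be holomorphic on a disc $V$, and put $D=\partial_t+\alpha Z\partial_Z$. Let $G=\sum_{N\ge1}R_NZ^N$, with each $R_N$ meromorphic on $V$. Suppose that $\mathcal P(G,DG,\dots,D^nG)=0$ for a non-zero polynomial $\mathcal P$ with coefficients in $\C[t]$. Then the poles of all the $R_N$ lie in one closed discrete subset of $V$.
\end{Lemma}
\begin{proof}
Choose $\mathcal P$ of least total degree. Let $S_k$ be its partial derivative with respect to the argument $D^kG$, evaluated at $G$. By minimality the $S_k$ are not all zero. Let $v$ be their least order in $Z$, put $a_k=[Z^v]S_k$, and let $k_0$ be largest with $a_{k_0}\ne0$.

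For $N>v$, write $G=G_{<N}+O(Z^N)$, where $G_{<N}$ is the truncation, and expand $\mathcal P$ around $G_{<N}$. Terms at least quadratic in $G-G_{<N}$ have order at least $2N>N+v$. So the coefficient of $Z^{N+v}$ gives
\[\sum_{k\le k_0}a_k(\partial_t+N\alpha)^kR_N=-[Z^{N+v}]\,\mathcal P(G_{<N},\dots,D^nG_{<N}).\]
The right side is a polynomial in $t,\alpha,R_1,\dots,R_{N-1}$ and their derivatives. The leading coefficient $a_{k_0}$ of this linear differential equation does not depend on $N$.

Let $\Sigma$ consist of the zeros of $a_{k_0}$ and the poles of $R_1,\dots,R_v$. The $a_k$ are holomorphic outside $\Sigma$. By induction on $N$, so is every $R_N$.
\end{proof}

\begin{Lemma}\label{lem:characters}
Let $\beta$ be a non-constant positive analytic function on a real interval $I$. Let $\mu(s)=\sum_k\mu_k(s)e^{sv_k}$ be a finite sum, where the $v_k$ and the coefficients of the polynomials $\mu_k$ are meromorphic on $I$. Suppose that $\mu(2\pi in)=0$ whenever $n\ge1$, $t\in I$ and $n\beta(t)\in\Z$. Then $\mu$ vanishes when exponents are taken modulo $\Z+\Z\beta$.
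\end{Lemma}
\begin{proof}
At the points in question, $e^{sv}$ depends only on $v$ modulo $\Z+\Z\beta$. Merging terms, suppose for a contradiction that the $v_k$ are distinct modulo $\Z+\Z\beta$, that every $\mu_k$ is non-zero, and that the sum is not empty. Shrink $I$ so that everything is analytic and $\beta$ is a coordinate. Put
\[\xi_k=\e(v_k'),\qquad\upsilon_k=\e(v_k-\beta v_k'),\]
with derivatives taken in $\beta$. If $(\xi_k,\upsilon_k)=(\xi_l,\upsilon_l)$ at uncountably many points, then $v_k-v_l\in\Z+\Z\beta$. So we can choose $\beta_0$ at which these pairs are distinct and no leading coefficient of a $\mu_k$ vanishes.

Let $C_k(m,n)$ be the $k$-th term of $\mu$ at $s=2\pi in$ and $\beta=m/n$. Let $n\to\infty$ with $m/n\to\beta_0$. For fixed $j,l\ge0$, Taylor's formula gives
\[C_k(m+j,n+l)=C_k(m,n)\big(\xi_k^j\upsilon_k^l+o(1)\big).\]
The sum over $k$ of the left side is zero. When $(j,l)$ ranges over a large enough square, the matrix $(\xi_k^j\upsilon_k^l)$ has independent columns, by Vandermonde. Hence $C_k(m,n)=0$ for large $n$, which contradicts the choice of $\beta_0$.
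\end{proof}

\end{document}
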